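\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf A short proof of the eigenvalue asymptotics\\
for a large negative Robin parameter on a boundary arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Laplacian in a planar domain with a strongly attractive Robin
condition on a boundary arc and the Neumann condition elsewhere. Pankrashkin proved that its
eigenvalues are asymptotically described by a Schr\"odinger operator on the arc with Dirichlet
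conditions at the ends. We give a short variational proof based on one explicit exponential
profile. It needs only a $C^2$ boundary and yields a smaller remainder, with a constant
independent of the eigenvalue number. The resulting expansions in terms of the curvature are
improved as well.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain with outer unit normal $\nu$, and let
$\beta\ge0$ be a bounded function on $\partial\Omega$. The Laplacian with the boundary condition
$\partial_\nu u=\alpha\beta u$ corresponds to the quadratic form
\[
\int_\Omega|\nabla u|^2\,dx-\alpha\int_{\partial\Omega}\beta u^2\,dS,\qquad u\in H^1(\Omega),
\]
in which the boundary becomes strongly attractive as $\alpha\to+\infty$. The leading term of the
lowest eigenvalue was studied by Lacey, Ockendon, Sabina \cite{LOS} and by Levitin, Parnovski
\cite{LP}. For $\beta\equiv1$ and smooth planar domains this term is $-\alpha^2$, and the next one
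involves the maximum of the curvature $k$, see Pankrashkin \cite{P13} and Exner, Minakov,
Parnovski \cite{EMP}. Helffer, Kachmar \cite{HK} obtained complete expansions for a non-degenerate
maximum. The reduction to an effective operator on the boundary, which in the plane is
$-\partial_s^2-\alpha k$, was carried out in all dimensions by Pankrashkin, Popoff \cite{PP} and by
Kachmar, Keraval, Raymond \cite{KKR}. Effective operators with Dirichlet conditions arise for
$\delta$-interactions on open arcs \cite{EP} and for Robin Laplacians in polygons \cite{KOP,P26}.

The present note concerns the case, studied by Pankrashkin in \cite{P24}, in which $\beta$ is the
indicator function of an arc. Let $\Omega\subset\RR^2$ be bounded and simply connected, with a
$C^2$ boundary of length $L$. We parametrize $\partial\Omega$ by arclength,
$\gamma:\TT\to\RR^2$ with $\TT:=\RR/(L\ZZ)$, and define the curvature by $\nu'=k\gamma'$.
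For a fixed $\ell\in(0,L)$ put
\[
\Gamma:=\gamma\big((0,\ell)\big),\qquad k_*:=\max_{[0,\ell]}k,
\]
and let $Q_\alpha$ be the self-adjoint operator in $L^2(\Omega)$ given by the form
\[
q_\alpha(u)=\int_\Omega|\nabla u|^2\,dx-\alpha\int_\Gamma u^2\,dS,\qquad u\in H^1(\Omega).
\]
We write $E_n(\cdot)$ for the $n$-th eigenvalue, counted with multiplicity. The effective
operator of \cite{P24} acts in $L^2(0,\ell)$, with Dirichlet boundary conditions, as
\begin{equation}\label{eff}
\Lambda'_\alpha:\ f\mapsto-f''+\Big(\alpha(k_*-k)+\frac{k_*^2-2kk_*-k^2}{4}\Big)f.
\end{equation}
The main theorem of that paper, \cite[Theorem 4.3]{P24}, assumes a $C^4$ boundary and bounds
\[
R_n(\alpha):=E_n(Q_\alpha)+\alpha^2+k_*\alpha-E_n(\Lambda'_\alpha)
\]
as follows: for fixed $n\in\NN$ and $\vartheta\in(\frac16,\frac14)$, and for $\alpha\to+\infty$,
\begin{equation}\label{old}
R_n(\alpha)=\begin{cases}
\cO(\alpha^{-\vartheta})&\text{if }E_n(\Lambda'_\alpha)=\cO(1),\\[2pt]
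\cO\Big(\alpha^{-\vartheta}\big(\alpha^{-\frac12}E_n(\Lambda'_\alpha)+1\big)E_n(\Lambda'_\alpha)\Big)
&\text{if }E_n(\Lambda'_\alpha)\to+\infty.
\end{cases}
\end{equation}
We give a short proof of the stronger estimate
\[
|R_n(\alpha)|\le\frac{C}{\alpha}\big(1+E_n(\Lambda'_\alpha)^2\big),
\]
valid for all large $\alpha$ and all $n$ at once, see Theorem \ref{thmeff}. It implies, for example:
\begin{itemize}
\item if $k$ is constant on $(0,\ell)$, then
$E_n(Q_\alpha)=-\alpha^2-k_*\alpha-\frac{k_*^2}{2}+\frac{\pi^2n^2}{\ell^2}+\cO(\alpha^{-1})$;
\item if $\partial\Omega$ is $C^4$, the only maximum point of $k$ on $[0,\ell]$ is $0$, and $k'(0)<0$, then
\[
E_n(Q_\alpha)=-\alpha^2-k_*\alpha+a_n|k'(0)|^{\frac23}\alpha^{\frac23}+\cO(\alpha^{\frac13}),
\]
where $-a_n$ is the $n$-th zero of the Airy function $\mathrm{Ai}$.
\end{itemize}
The remainders in \cite{P24} for these two cases are $\cO(\alpha^{-\frac14+\eps})$ and
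$\cO(\alpha^{\frac7{12}+\eps})$, with any $\eps>0$.

Let us explain the plan and compare it with that of \cite{P24}. The proof given there uses Agmon
estimates to pass to a shrinking strip, applies a unitary change of the unknown function, and
separates the variables by means of the spectrum of a transverse Robin operator. This produces an
intermediate operator on $\TT$, which is compared with $\Lambda'_\alpha$ through boundary layer
corrections, an abstract identification lemma and a priori eigenvalue bounds, and several
auxiliary exponents have to be balanced. We need none of these steps.

In Section~\ref{sec2} we work in a strip of fixed width with the profile $e^{-\alpha t}$, where $t$ is
the distance to the boundary. One integration by parts gives the upper bound. In
Section~\ref{sec3} the same computation gives a lower bound for the form, because subtracting a
multiple of the profile removes the boundary value, and with it the only negative term. The part
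of $\Omega$ that does not lie over $\Gamma$ carries no negative term, and it controls the values
at the two ends of the arc. In Section~\ref{sec4} we impose the Dirichlet condition by projecting
onto $H^1_0(0,\ell)$ in the energy norm. This cannot increase the energy, so only an $L^2$ error
is left, and it is bounded by convexity. This completes the proof of Theorem~\ref{thmeff}.
Section~\ref{sec5} derives the expansions in terms of the curvature.

Product test functions and the projection onto a transverse profile are the usual
Born--Oppenheimer scheme, which we take from \cite{PP,KKR,P24}. The use of an energy projection
to obtain a lower bound of the form $\lambda/(1+\eps\lambda)$ is borrowed from finite element
theory, see Liu \cite{Liu}. No result of these papers is used in the proofs, which rely only on
tubular coordinates and the min-max principle.

\section{Tubular coordinates and the upper bound}\label{sec2}

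All functions are real-valued. In Sections \ref{sec2}--\ref{sec4} we assume $\alpha\ge\alpha_0$.
The threshold $\alpha_0$, the positive constants $c,C$ (which may change from line to line) and
the constants in $\cO(\cdot)$ depend on $\Omega$ and $\Gamma$ only.

It is convenient to shift both operators. Put
\[
\mu:=\alpha^2+k_*\alpha+\frac{k_*^2}{2}+1,\qquad W(s):=1+\alpha\big(k_*-k(s)\big),\quad s\in[0,\ell],
\]
and note that
\begin{equation}\label{muW}
\mu\ge\frac{\alpha^2}{2},\qquad 1\le W\le C\alpha,\qquad 0\le k_*-k\le\frac W\alpha\quad\text{on }[0,\ell].
\end{equation}
We will compare the forms
\[
p(u):=q_\alpha(u)+\mu\|u\|^2_{L^2(\Omega)}\ \text{ on }H^1(\Omega),\qquad
a(f):=\int_0^\ell\big(f'^2+Wf^2\big)\,ds\ \text{ on }H^1(0,\ell).
\]
Let $A$ be the operator $f\mapsto-f''+Wf$ in $L^2(0,\ell)$ with Dirichlet boundary conditions,
and let $\lambda_n:=E_n(A)\ge1$.

By the tubular neighborhood theorem we can fix $r>0$ such that $\Phi(s,t):=\gamma(s)-t\nu(s)$ is a
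$C^1$ diffeomorphism of $\TT\times(0,r)$ onto $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}$,
and such that $J(s,t):=1-tk(s)$ takes values in $[\frac12,\frac32]$. Writing $u(s,t)$ for
$u(\Phi(s,t))$, we have
\[
dx=J\,ds\,dt,\qquad|\nabla u|^2=J^{-2}(\partial_su)^2+(\partial_tu)^2.
\]
Let $\Omega':=\Phi\big((0,\ell)\times(0,r)\big)$ be the part of the strip over $\Gamma$. Then
\begin{equation}\label{split}
p(u)=\int_0^\ell\bigg[\int_0^r\frac{(\partial_su)^2}{J}\,dt+b_s\big(u(s,\cdot)\big)\bigg]ds
+\int_{\Omega\setminus\Omega'}\big(|\nabla u|^2+\mu u^2\big)\,dx,
\end{equation}
where, for $s\in[0,\ell]$ and $v,w\in H^1(0,r)$,
\[
b_s(v,w):=\int_0^r(v'w'+\mu vw)J\,dt-\alpha v(0)w(0),\qquad b_s(v):=b_s(v,v).
\]

Until Section \ref{sec5}, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without a subscript refer to
$L^2\big((0,r),dt\big)$. Fix a smooth function $\chi$ equal to $1$ on $[0,\frac r2]$ and to $0$ near $r$,
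and let
\[
\psi(t):=N\chi(t)e^{-\alpha t},\qquad\text{with $N>0$ such that }\|\psi\|=1.
\]
Then $N^2=2\alpha+\cO(e^{-c\alpha})$, the functions $\psi'+\alpha\psi$ and $\psi''-\alpha^2\psi$ are
$\cO(e^{-c\alpha})$ uniformly on $[0,r]$, and
\begin{equation}\label{moments}
\langle t\psi,\psi\rangle=\frac1{2\alpha}+\cO(e^{-c\alpha}),\qquad
\|t\psi\|=\cO(\alpha^{-1}),\qquad
\int_0^rJ^{\pm1}\psi^2\,dt=1+\cO(\alpha^{-1}).
\end{equation}
The last relation follows from the first one, since $|J^{\pm1}-1|\le Ct$. For $f\in L^2(0,\ell)$ let
$f\otimes\psi$ be the function equal to $f(s)\psi(t)$ in $\Omega'$ and to zero in the rest of $\Omega$.
By \eqref{moments},
\begin{equation}\label{norm}
\|f\otimes\psi\|_{L^2(\Omega)}=\big(1+\cO(\alpha^{-1})\big)\|f\|_{L^2(0,\ell)}.
\end{equation}

\begin{lemma}\label{lemprofile}
For all $s\in[0,\ell]$ and $v\in H^1(0,r)$ one has
\[
b_s(\psi)=\big(1+\cO(\alpha^{-1})\big)W(s),\qquad|b_s(\psi,v)|\le CW(s)\|v\|.
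\]
\end{lemma}

\begin{proof}
We have $\psi'(0)=-\alpha\psi(0)$, $J(s,0)=1$ and $\psi'(r)=0$. Hence the boundary terms cancel in an
integration by parts, and $b_s(\psi,v)=\langle\rho,v\rangle$ with
\begin{align*}
\rho:=-\partial_t(J\psi')+\mu J\psi
&=\big[(\mu-\alpha^2)J-\alpha k\big]\psi+\cO(e^{-c\alpha})\\
&=\Big[W+\frac{k_*^2}{2}-\alpha tkk_*+\cO(t)\Big]\psi+\cO(e^{-c\alpha}).
\end{align*}
By \eqref{moments} we obtain $\|\rho\|\le W+C$ and
$\langle\rho,\psi\rangle=W+\frac12k_*(k_*-k)+\cO(\alpha^{-1})$. Both claims now follow from \eqref{muW}.
\end{proof}

\begin{proposition}\label{propup}
For all $n\in\NN$ one has $E_n(Q_\alpha)+\mu\le(1+C/\alpha)\lambda_n$.
\end{proposition}

\begin{proof}
If $f\in H^1_0(0,\ell)$, then $f\otimes\psi\in H^1(\Omega)$, and \eqref{split}, \eqref{moments} and
Lemma~\ref{lemprofile} give $p(f\otimes\psi)\le(1+C/\alpha)\,a(f)$. In view of \eqref{norm}, the claim
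follows from the min-max principle.
\end{proof}

\section{Lower bound for the quadratic form}\label{sec3}

We first estimate the form on a single normal segment.

\begin{lemma}\label{lemfiber}
Let $s\in[0,\ell]$, $v\in H^1(0,r)$ and $g:=\langle v,\psi\rangle$. Then
\[
b_s(v)\ge\Big(1-\frac C\alpha\Big)W(s)g^2+\frac{\alpha^2}{8}\|v-g\psi\|^2.
\]
\end{lemma}

\begin{proof}
Write $v=\xi\psi+w$ with $\xi:=v(0)/\psi(0)$. Then $w(0)=0$, so $b_s(w)$ has no boundary term and
$b_s(w)\ge\frac14\alpha^2\|w\|^2$. Since $g=\xi+\langle w,\psi\rangle$ and
$v-g\psi=w-\langle w,\psi\rangle\psi$, we have
\[
|\xi-g|\le\|w\|,\qquad\|v-g\psi\|\le\|w\|.
\]
Using the first of these bounds, Lemma \ref{lemprofile} and $W\le C\alpha$, we find
\begin{align*}
\big|b_s(v)-g^2b_s(\psi)-b_s(w)\big|&=\big|(\xi^2-g^2)b_s(\psi)+2\xi\,b_s(\psi,w)\big|
\le CW\big(|g|\,\|w\|+\|w\|^2\big)\\
&\le\frac{CW^2}{\alpha^2}\,g^2+\Big(\frac{\alpha^2}{16}+CW\Big)\|w\|^2
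\le\frac{C}{\alpha}Wg^2+\frac{\alpha^2}{8}\|w\|^2.
\end{align*}
It remains to insert $b_s(\psi)\ge(1-C/\alpha)W$ and the lower bounds for $b_s(w)$ and $\|w\|$.
\end{proof}

With each $u\in H^1(\Omega)$ we associate the function
\begin{equation}\label{defg}
g(s):=\big\langle u(s,\cdot),\psi\big\rangle,\qquad s\in\TT.
\end{equation}
It belongs to $H^1(\TT)$, with $g'(s)=\langle\partial_su(s,\cdot),\psi\rangle$. In $a(g)$ and
$g\otimes\psi$ we mean its restriction to $(0,\ell)$.

\begin{proposition}\label{propdown}
For all $u\in H^1(\Omega)$ one has
\[
p(u)\ge\Big(1-\frac C\alpha\Big)a(g)+c\alpha Y^2,\qquad
Y^2:=g(0)^2+g(\ell)^2+\|u-g\otimes\psi\|^2_{L^2(\Omega)}.
\]
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality and \eqref{moments} give, for almost every $s\in\TT$,
\begin{equation}\label{cs}
g'(s)^2\le\Big(1+\frac C\alpha\Big)\int_0^r\frac{(\partial_su)^2}{J}\,dt,\qquad
g(s)^2\le\Big(1+\frac C\alpha\Big)\int_0^ru^2J\,dt.
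\end{equation}
By \eqref{cs} and Lemma \ref{lemfiber}, the first term on the right-hand side of \eqref{split} is at least
\[
\Big(1-\frac C\alpha\Big)a(g)+c\alpha^2\|u-g\otimes\psi\|^2_{L^2(\Omega')}.
\]
Denote the second term by $X$. As $g\otimes\psi$ vanishes outside $\Omega'$, we have
$X\ge\frac12\alpha^2\|u-g\otimes\psi\|^2_{L^2(\Omega\setminus\Omega')}$. On the other hand,
$\Omega\setminus\Omega'$ contains the part of the strip over $(\ell,L)$, so \eqref{cs} yields
\[
X\ge c\int_\ell^L\big(g'^2+\alpha^2g^2\big)\,ds\ge c\alpha\big(g(0)^2+g(\ell)^2\big).
\]
For the last step, let $\theta$ be the affine function with $\theta(\ell)=-1$ and $\theta(L)=1$. Then
\[
g(L)^2+g(\ell)^2=\int_\ell^L(\theta g^2)'\,ds\le\int_\ell^L\Big(2|gg'|+\frac{2g^2}{L-\ell}\Big)ds
\le\frac2\alpha\int_\ell^L\big(g'^2+\alpha^2g^2\big)\,ds,
\]
and $g(L)=g(0)$. Averaging the two bounds for $X$ completes the proof.
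\end{proof}

\section{Reduction to the effective operator}\label{sec4}

The form $a$ defines a scalar product on $H^1(0,\ell)$, equivalent to the usual one for each
$\alpha$. Let $P$ be the orthogonal projection onto $H^1_0(0,\ell)$ with respect to this scalar product.

\begin{lemma}\label{lemproj}
For all $g\in H^1(0,\ell)$ one has
\[
a(Pg)\le a(g),\qquad\|g-Pg\|^2_{L^2(0,\ell)}\le\ell\big(g(0)^2+g(\ell)^2\big).
\]
\end{lemma}

\begin{proof}
The first inequality holds for any orthogonal projection. The function $h:=g-Pg$ is
$a$-orthogonal to $H^1_0(0,\ell)$, so it solves $h''=Wh$. Hence $(h^2)''=2h'^2+2Wh^2\ge0$, and the
convex function $h^2$ is largest at an endpoint, where $h=g$.
\end{proof}

\begin{theorem}[Effective operator]\label{thmeff}
There are $C,\alpha_0>0$ such that for all $\alpha\ge\alpha_0$ and all $n\in\NN$
\begin{equation}\label{main}
\big|E_n(Q_\alpha)+\alpha^2+k_*\alpha-E_n(\Lambda'_\alpha)\big|\le\frac C\alpha\big(1+E_n(\Lambda'_\alpha)^2\big).
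\end{equation}
In particular, \eqref{old} holds for every fixed $n$ and every $\vartheta\le\frac12$.
\end{theorem}

\begin{proof}
The map $u\mapsto Pg$, with $g$ from \eqref{defg}, is linear. Hence the span of the first $n$
eigenfunctions of $Q_\alpha$ contains some $u\ne0$ for which $Pg$ is orthogonal in $L^2(0,\ell)$ to the
first $n-1$ eigenfunctions of $A$. For this $u$ we have
\begin{equation}\label{choice}
p(u)\le\big(E_n(Q_\alpha)+\mu\big)\|u\|^2_{L^2(\Omega)},\qquad
\lambda_n\|Pg\|^2_{L^2(0,\ell)}\le a(Pg)\le a(g).
\end{equation}
We decompose $u=(Pg)\otimes\psi+(g-Pg)\otimes\psi+(u-g\otimes\psi)$ and apply \eqref{norm},
\eqref{choice} and Lemma~\ref{lemproj} to get
\[
\|u\|_{L^2(\Omega)}\le\Big(1+\frac C\alpha\Big)\sqrt{\frac{a(g)}{\lambda_n}}+CY.
\]
The Cauchy--Schwarz inequality in $\RR^2$, Proposition \ref{propdown} and $\lambda_n\ge1$ now give
\[
\|u\|^2_{L^2(\Omega)}\le\bigg(\frac{(1+C/\alpha)^2}{(1-C/\alpha)\lambda_n}+\frac{C^2}{c\alpha}\bigg)
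\bigg(\Big(1-\frac C\alpha\Big)a(g)+c\alpha Y^2\bigg)
\le\Big(\frac1{\lambda_n}+\frac{C'}\alpha\Big)p(u).
\]
By \eqref{choice} it follows that
$E_n(Q_\alpha)+\mu\ge\lambda_n/(1+C'\lambda_n/\alpha)\ge\lambda_n-C'\lambda_n^2/\alpha$.
Together with Proposition~\ref{propup} this shows
\begin{equation}\label{mainA}
\big|E_n(Q_\alpha)+\mu-\lambda_n\big|\le C\lambda_n^2/\alpha.
\end{equation}

It remains to pass from $A$ to $\Lambda'_\alpha$. The potential of $\Lambda'_\alpha+\frac12k_*^2+1$ is
$W+\frac14(k_*-k)(3k_*+k)$, which by \eqref{muW} lies between $(1-C/\alpha)W$ and $(1+C/\alpha)W$.
The min-max principle gives
\[
\big|E_n(\Lambda'_\alpha)+\tfrac12k_*^2+1-\lambda_n\big|\le C\lambda_n/\alpha,
\quad\text{hence also}\quad\lambda_n\le C\big(1+|E_n(\Lambda'_\alpha)|\big).
\]
Combining this with \eqref{mainA} we obtain \eqref{main}. Finally, \eqref{main} implies both
cases of \eqref{old} because $\alpha^{-1}\le\alpha^{-\vartheta-\frac12}\le\alpha^{-\vartheta}$ for
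$\vartheta\le\frac12$.
\end{proof}

\section{Main results for typical geometries}\label{sec5}

We now recover \cite[Theorems 5.1, 5.2, 5.4]{P24}, with the same or smaller remainders. From now
on $n$ is fixed, $\alpha\to+\infty$, and constants may also depend on $n$. Let $D$ be the Dirichlet
Laplacian in $L^2(0,\ell)$.

\begin{theorem}[Constant curvature]\label{kconst}
If $k\equiv k_*$ on $(0,\ell)$, then
\[
E_n(Q_\alpha)=-\alpha^2-k_*\alpha-\frac{k_*^2}{2}+\frac{\pi^2n^2}{\ell^2}+\cO(\alpha^{-1}).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thmeff} with $\Lambda'_\alpha=D-\frac12k_*^2$.
\end{proof}

For a variable curvature we need a version of the classical approximation at a potential well
(compare \cite{MR} for interior wells and \cite[Lemma 5.3]{P24} for wells at an endpoint), and we
include a proof covering both cases. For $m\in\NN$ let $Z_m$ be the operator $f\mapsto-f''+|x|^mf$ in
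$L^2(\RR)$, and let $S_m$ be the same operator in $L^2(0,+\infty)$ with the Dirichlet condition at $0$.

\begin{lemma}\label{lemwell}
Let $s_*\in[0,\ell)$, and let $U\in C([0,\ell])$ be positive on $[0,\ell]\setminus\{s_*\}$ with
$U(s)=M|s-s_*|^m+\cO(|s-s_*|^{m+1})$ near $s_*$, where $M>0$ and $m\in\NN$. Put $H_0:=Z_m$ if $s_*>0$
and $H_0:=S_m$ if $s_*=0$. Then
\[
E_n(D+\alpha U)=(M\alpha)^{\frac2{m+2}}E_n(H_0)+\cO(\alpha^{\frac1{m+2}}).
\]
\end{lemma}

\begin{proof}
Let $\eps:=(M\alpha)^{-\frac1{m+2}}$. The substitution $s=s_*+\eps x$ turns $\eps^2(D+\alpha U)$ into the
Dirichlet operator $H_\eps:f\mapsto-f''+V_\eps f$ on $I_\eps:=(-s_*/\eps,(\ell-s_*)/\eps)$, where
\[
V_\eps(x)\ge c|x|^m,\qquad\big|V_\eps(x)-|x|^m\big|\le C\eps|x|^{m+1}\quad\text{on }I_\eps.
\]
We have to show that $E_n(H_\eps)=E_n(H_0)+\cO(\eps)$. Let $H$ be one of these two operators and
$\widetilde H$ the other, with forms $\tau$ and $\widetilde\tau$. It suffices to prove that, for a
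constant $K$ independent of $\eps$,
\begin{equation}\label{claim}
E_n(H)\le K\quad\Longrightarrow\quad E_n(\widetilde H)\le E_n(H)+\cO(\eps),
\end{equation}
since one can apply this first to $H=H_0$ and then to $H=H_\eps$.

With norms and scalar products taken in $L^2(dx)$, the product rule gives
\begin{equation}\label{ims}
\tau(\omega f)=\langle Hf,\omega^2f\rangle+\|\omega'f\|^2
\end{equation}
for $f$ in the domain of $H$ and any bounded Lipschitz function $\omega$. Take a normalized
eigenfunction $f$ with eigenvalue at most $K$ and $\omega:=\min\{|x|,R\}$. Then
$\int(c|x|^m-K)\omega^2f^2\,dx\le1$. As $(K-\frac c2|x|^m)\omega^2$ is bounded above uniformly in $x$
and $R$, letting $R\to\infty$ gives $\int|x|^{m+2}f^2\,dx\le C$. Consequently, every normalized $f$ in
the span $F$ of the first $n$ eigenfunctions of $H$ satisfies
\[
\int(1+|x|)^{m+2}f^2\,dx\le C,\qquad\|Hf\|\le K,\qquad\langle Hf,f\rangle\le E_n(H).
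\]
Now take $\omega:=\max\{0,1-\eps|x|/\delta\}$, with $\delta:=\min\{s_*,\ell-s_*\}$ if $s_*>0$ and
$\delta:=\ell$ if $s_*=0$. Then $\omega f\in H^1_0(I_\eps)$ belongs to both form domains. We have
$|\omega'|\le C\eps$ and $0\le1-\omega^2\le C\eps|x|$, so $\|(1-\omega^2)f\|\le C\eps$. Therefore
$\|\omega f\|^2\ge1-C\eps$ and, by \eqref{ims},
\[
\widetilde\tau(\omega f)\le\tau(\omega f)+C\eps\int|x|^{m+1}f^2\,dx\le E_n(H)+C\eps.
\]
The min-max principle, applied to the $n$-dimensional space $\omega F$, proves \eqref{claim}.
\end{proof}

\begin{theorem}[Maximum curvature attained at one point]\label{kmax}
Let $m\in\NN$ and let $\partial\Omega$ be $C^{m+3}$. Assume that $k$ attains its maximum on $[0,\ell]$
only at $s_*\in[0,\ell)$, that $k^{(j)}(s_*)=0$ for $1\le j<m$, and that $k^{(m)}(s_*)<0$. Then
\[
E_n(Q_\alpha)=-\alpha^2-k_*\alpha+e_n\Big(-\frac{k^{(m)}(s_*)}{m!}\Big)^{\frac2{m+2}}\alpha^{\frac2{m+2}}
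+\cO(\alpha^{\frac1{m+2}}),
\]
where
\begin{itemize}
\item $e_n=E_n(Z_m)$ if $s_*\in(0,\ell)$; here $m$ is necessarily even, and $e_n=2n-1$ for $m=2$;
\item $e_n=E_n(S_m)$ if $s_*=0$; here $e_n=a_n$ for $m=1$ and $e_n=4n-1$ for $m=2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Taylor's formula, Lemma \ref{lemwell} applies to $U:=k_*-k$ with $M=-k^{(m)}(s_*)/m!$, and
$E_n(\Lambda'_\alpha)=E_n(D+\alpha U)+\cO(1)$ by \eqref{eff}. The right-hand side of \eqref{main} is then
$\cO(\alpha^{\frac4{m+2}-1})$, and $\frac4{m+2}-1\le\frac1{m+2}$ for $m\ge1$. For the explicit values,
note that $Z_2$ is the harmonic oscillator, that its odd eigenfunctions give those of $S_2$, and that
the eigenfunctions of $S_1$ are $x\mapsto\mathrm{Ai}(x-a_n)$.
\end{proof}

\end{document}
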